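\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\ngt}{\mathrm{neg}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} (#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of the surface limit for the antiferromagnetic $XY$ model]{The antiferromagnetic $XY$ model on the triangular lattice: A short proof of the surface limit}
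\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bach, Cicalese, Kreutz, and Orlando proved that, at the surface scaling, the antiferromagnetic $XY$ energy on the triangular lattice $\Gamma$-converges to an anisotropic perimeter of the chirality phases. We give a short, self-contained proof of their theorem. The boundary values of the cell problem are imposed by cutting off a bounded, discontinuous lifting in a thin frame. This requires no information on the energy or on the winding of the spin field.
\end{abstract}

\maketitle

\section{Introduction}

Three planar spins at the vertices of a triangle cannot be pairwise opposite. For this reason the antiferromagnetic $XY$ model on the triangular lattice is frustrated, and in its ground states neighboring spins form angles of $2\pi/3$. The three spins of a plaquette may follow each other counterclockwise or clockwise, so the ground states make up two disjoint circles, labeled by the values $\pm1$ of the \emph{chirality}. The interplay of this discrete symmetry with the rotational one is a classical topic in statistical physics \cite{LJNL,MS}. In the variational theory of lattice systems, finitely many ground states typically lead to interfacial energies \cite{AliBraCic,BraCic}, and a circle of ground states leads to vortices \cite{AliCic}. The present model has both features. Its interfaces were studied by Bach, Cicalese, Kreutz, and Orlando in \cite{BCKO}, and its vortices by the same authors in \cite{BCKO2}.

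We are concerned with the main theorem of \cite{BCKO}. Let $\LL_\e$ be the triangular lattice of spacing $\e$ and let $\Omega\subset\R^2$ be a bounded Lipschitz open set. The excess energy of $u\colon\LL_\e\to\Sone$ at the surface scaling is
\[
F_\e(u)=\e\sum_{T\subset\Omega}|u(x)+u(y)+u(z)|^2,
\]
where $T$ runs over the plaquettes and $x,y,z$ are the vertices of $T$. The theorem, restated below as Theorem~\ref{thm:main}, says that $F_\e$, regarded as a functional of the chirality $\chi(u)$, $\Gamma$-converges to
\[
\int_{J_\chi}\varphi(\nu_\chi)\dd\HH,\qquad \chi\in BV(\Omega;\{-1,1\}).
\]
Here $\varphi(\nu)=\lim_\e\varphi_\e(\nu)$, and $\varphi_\e(\nu)$ is the least energy in a unit square $Q^\nu$ when two fixed ground states of opposite chirality are prescribed on the two halves of its boundary.

The difficulty lies in the lower bound. After a blow-up one knows that $\chi(u)$ is close to a step function $\chi_\nu$, and one has to impose the boundary values at a small cost. The chirality does not see rotations, so $u$ need not be close to these values. In \cite[Section~4]{BCKO}, which contains the only earlier proof known to us, $u$ is lifted without jumps along a frame and then unwound along rows of the lattice, over a macroscopic distance. Since the lifting can be very large, that construction calls for a frame with energy $o(\e)$. The frame is found by showing, through auxiliary problems on rectangles, that the energy of optimal sequences concentrates at the interface. One then needs a bound on winding numbers, a one-dimensional interpolation lemma, a geometric lemma on chains of triangles, and an assembly of the interpolations on the different sides of the square.

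We replace all of these steps with the inequality
\begin{equation}\label{intro:key}
\varphi_\e(\nu)\le F_\e(u,Q^\nu)+C\big(\e+\|\chi(u)-\chi_\nu\|_{L^1(Q^\nu)}\big)^{1/6},
\end{equation}
which holds for \emph{every} spin field $u$ (Proposition~\ref{prop:key}). The idea is to keep the lifting bounded and to let it jump. Write $u=w\exp(\iota\theta)$, where $w$ is the prescribed ground state on each half of the square and $|\theta|\le2\pi$. The competitor is simply $w\exp(\iota\eta\theta)$, with a cut-off function $\eta$ that passes from $1$ to $0$ across $N$ lattice spacings. As $\theta$ is bounded, the variation of $\eta$ costs $C/N$. The oscillation of $\theta$, jumps included, is controlled by the distance of $\chi(u)$ from $\chi_\nu$, provided that the branch of the argument and the position of the frame are chosen by averaging. Inequality \eqref{intro:key} has two further uses. It removes the diagonal argument from the blow-up. Together with the upper bound construction, it also shows in a few lines that $\varphi$ exists and is continuous, two facts for which \cite{BCKO} refers to the literature.

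Several ingredients are borrowed. Averaging over the branch cut is the device by which D\'avila and Ignat \cite{DavIgn} lift $\Sone$-valued $BV$ maps, and averaging over frames goes back to De Giorgi \cite{DG}. The quotient of $u$ by a ground state is used in \cite[Section~2]{BCKO2}, where an identity relating its oscillation to the energy and the chirality can be found. We obtain the estimates on a plaquette from finite Fourier series, a classical tool in the geometry of triangles \cite{Sch}. The blow-up method of Fonseca and M\"uller \cite{FonMul} and the covering of polygonal interfaces by optimal cells are used much as in \cite{BCKO}. What is new is \eqref{intro:key} and its proof. We rely on no result of \cite{BCKO,BCKO2}. Apart from the lower semicontinuity of $\Gamma$-limits, we quote only the textbook facts on $BV$ functions listed in Subsection~\ref{subsec:notation}.

\section{Setting of the problem and statement of the main result}

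\subsection{General notation}\label{subsec:notation}
We fix a bounded open set $\Omega\subset\R^2$ with Lipschitz boundary. We identify $\R^2$ with $\C$, write $\iota$ for the imaginary unit, and set $\omega:=\exp(2\pi\iota/3)$, $a\times b:=\operatorname{Im}(\bar ab)$, and $\nu^\perp:=\iota\nu$. For $\nu\in\Sone$ let
\[
Q^\nu_\rho(x_0):=\{x\colon|\langle x-x_0,\nu\rangle|<\rho/2,\ |\langle x-x_0,\nu^\perp\rangle|<\rho/2\},\qquad Q^\nu:=Q^\nu_1(0),
\]
and $L^\nu:=\{x\colon\langle x,\nu\rangle=0\}$. The function $\chi_\nu$ equals $1$ where $\langle x,\nu\rangle\ge0$ and $-1$ elsewhere. The letter $C$ stands for absolute constants.

For $\chi\in BV(\Omega;\{-1,1\})$ we denote by $J_\chi\subset\Omega$ the jump set and by $\nu_\chi$ its normal, pointing into $\{\chi=1\}$. Besides the compactness theorem in $BV$, the lower semicontinuity of the total variation, and the coarea formula, we use the following results from \cite{AFP}.
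\begin{enumerate}[label=(\Alph*)]
\item\label{A} (De Giorgi, \cite[Theorem~3.59]{AFP}.) Let $\lambda$ be the restriction of $\HH$ to $J_\chi$. Then $|D\chi|=2\lambda$. For $\lambda$-a.e.\ $x_0$, with $\nu=\nu_\chi(x_0)$, we have $\chi(x_0+\rho\,\cdot)\to\chi_\nu$ in $L^1(Q^\nu)$ and $\lambda(\overline{Q^\nu_\rho(x_0)})/\rho\to1$ as $\rho\to0$.
\item\label{B} (Besicovitch, \cite[Section~2.4]{AFP}.) Let $\mu,\lambda$ be finite positive Radon measures, and let $g\lambda$ be the part of $\mu$ that is absolutely continuous with respect to $\lambda$. Then $|\mu-g(x_0)\lambda|(B_\rho(x_0))=o\big(\lambda(B_\rho(x_0))\big)$ as $\rho\to0$, for $\lambda$-a.e.\ $x_0$.
\item\label{C} (Reshetnyak, \cite[Theorem~2.39]{AFP}.) If $\chi_n,\chi\in BV(\Omega;\{-1,1\})$, $\chi_n\to\chi$ in $L^1(\Omega)$, and $\HH(J_{\chi_n})\to\HH(J_\chi)$, then $\int_{J_{\chi_n}}h(\nu_{\chi_n})\dd\HH\to\int_{J_\chi}h(\nu_\chi)\dd\HH$ for every continuous $h\colon\Sone\to\R$.
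\item\label{D} (Extension, \cite[Proposition~3.21]{AFP}.) Every function in $BV(\Omega)$ is the restriction of a compactly supported $f\in BV(\R^2)$ with $|Df|(\partial\Omega)=0$.
\end{enumerate}

\subsection{Triangular lattices and discrete energies}
With $\hat e_1:=(1,0)$ and $\hat e_2:=\frac12(1,\sqrt3)$, the lattice $\LL:=\Z\hat e_1+\Z\hat e_2$ splits into the sublattices
\[
\LL^1:=\Z(\hat e_1+\hat e_2)+\Z(2\hat e_2-\hat e_1),\qquad\LL^2:=\LL^1+\hat e_1,\qquad\LL^3:=\LL^1+\hat e_2 .
\]
We put $\LL_\e:=\e\LL$ and $\LL^n_\e:=\e\LL^n$. By a \emph{triangle} we mean a closed equilateral triangle of side $\e$ with vertices in $\LL_\e$, and $\T_\e(A)$ is the family of triangles contained in a set $A$. Each triangle has one vertex in each sublattice. In particular, every point of the plane lies within distance $\e$ of $\LL^1_\e$. Triangles will always be counted by comparing areas:
\begin{equation}\label{eq:count}
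\#\T_\e(A)\le3|A|/\e^2 .
\end{equation}
For $f\colon\LL_\e\to\C$, we write $\osc_Tf$ for the maximum of $|f(x)-f(y)|$ over the vertices $x,y$ of $T$.

Let $\SF_\e$ be the set of \emph{spin fields} $u\colon\LL_\e\to\Sone$. If $a_0,a_1,a_2$ are the values of $u$ at the vertices of $T$ that lie in $\LL^1_\e,\LL^2_\e,\LL^3_\e$, respectively, we define
\[
W(u,T):=|a_0+a_1+a_2|^2\in[0,9],\qquad F_\e(u,A):=\e\sum_{T\in\T_\e(A)}W(u,T),\qquad F_\e(u):=F_\e(u,\Omega).
\]
Two fields with zero energy are $u^\pos_\e$, which equals $1,\omega,\omega^2$ on $\LL^1_\e,\LL^2_\e,\LL^3_\e$, and its complex conjugate $u^\ngt_\e$.

\subsection{Chirality}
With $a_0,a_1,a_2$ as above, the chirality of $u$ on $T$ is
\[
\chi(u,T):=\frac{2}{3\sqrt3}\,(a_0\times a_1+a_1\times a_2+a_2\times a_0),
\]
and $\chi(u)$ is the function equal to $\chi(u,T)$ in the interior of each triangle $T$. Thus $\chi(u_\e^\pos)=1$ and $\chi(u^\ngt_\e)=-1$. If $x_0\in\LL^1_\e$ and $\rho>0$, the map $z\mapsto x_0+\rho z$ sends $\LL^n_{\e/\rho}$ onto $\LL^n_\e$. Hence $U:=u(x_0+\rho\,\cdot)\in\SF_{\e/\rho}$ satisfies
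\begin{equation}\label{eq:scaling}
F_\e(u,Q^\nu_\rho(x_0))=\rho\,F_{\e/\rho}(U,Q^\nu),\qquad\chi(U)=\chi(u)(x_0+\rho\,\cdot).
\end{equation}

\begin{lemma}\label{lem:triangle}
For every $u\in\SF_\e$ and every triangle $T$ the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $0\le1-|\chi(u,T)|\le W(u,T)$.
\item $\big(\osc_T(u/u^\pos_\e)\big)^2\le8(1-\chi(u,T))$ and $\big(\osc_T(u/u^\ngt_\e)\big)^2\le8(1+\chi(u,T))$.
\item If $u=w\exp(\iota\phi)$ at the vertices of $T$, with $w\in\{u^\pos_\e,u^\ngt_\e\}$ and $\phi$ real, then $W(u,T)\le4(\osc_T\phi)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $a_n=z_0+z_+\omega^n+z_-\omega^{-n}$ for $n\in\Z/3\Z$. By orthogonality,
\[
\sum_n\bar a_na_{n+1}=3\big(|z_0|^2+\omega|z_+|^2+\bar\omega|z_-|^2\big).
\]
Taking imaginary parts, and using Parseval's identity, we get
\[
\chi(u,T)=|z_+|^2-|z_-|^2,\qquad|z_0|^2+|z_+|^2+|z_-|^2=1,\qquad W(u,T)=9|z_0|^2 .
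\]
In particular $1\mp\chi(u,T)=|z_0|^2+2|z_\mp|^2$.

The sequence $|a_n|^2$ is constant, so its coefficient of $\omega^n$, which is $z_0\bar z_-+z_+\bar z_0+z_-\bar z_+$, vanishes. Thus $|z_+||z_-|\le|z_0|(|z_+|+|z_-|)$, whence $\min\{|z_+|,|z_-|\}\le2|z_0|$. This gives
\[
0\le 1-|\chi(u,T)|=|z_0|^2+2\min\{|z_+|,|z_-|\}^2\le9|z_0|^2,
\]
which is (i). Next, $|a_n\omega^{\mp n}-z_\pm|\le|z_0|+|z_\mp|$ for every $n$. The squared oscillation of $a_n\omega^{\mp n}$ is therefore at most $8(|z_0|^2+|z_\mp|^2)$, and (ii) follows. For (iii), let $x_0$ be a vertex of $T$. The values of $w$ at the vertices add up to zero, so
\[
\sum_xu(x)=\sum_{x\ne x_0}w(x)\big(\exp(\iota\phi(x))-\exp(\iota\phi(x_0))\big),
\]
where $x$ runs over the vertices. The right-hand side has modulus at most $2\osc_T\phi$.
\end{proof}

\subsection{Statement of the main result}
Following \cite{BCKO}, for $\chi\in L^1(\Omega)$ we set
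\[
F_\e(\chi):=\inf\{F_\e(u)\colon u\in\SF_\e,\ \chi(u)=\chi\text{ a.e.\ in }\Omega\},\qquad\inf\emptyset:=+\infty .
\]
The cell problem is
\begin{equation}\label{def:cell}
\varphi_\e(\nu):=\min\big\{F_\e(u,Q^\nu)\colon u=u^\pos_\e\text{ on }\partial^+_\e Q^\nu,\ u=u^\ngt_\e\text{ on }\partial^-_\e Q^\nu\big\},
\end{equation}
where $\partial^\pm_\e Q^\nu:=\{x\in\LL_\e\colon\pm\langle x,\nu\rangle\ge3\e,\ \dist(x,\partial Q^\nu)\le3\e\}$. One competitor is the field $w^\nu_\e$ equal to $u^\pos_\e$ where $\chi_\nu=1$ and to $u^\ngt_\e$ where $\chi_\nu=-1$. It carries energy only on the triangles that meet $L^\nu$. By \eqref{eq:count} at most $6/\e$ of these lie in $Q^\nu$, so
\begin{equation}\label{eq:bounded}
0\le\varphi_\e(\nu)\le54 .
\end{equation}

\begin{proposition}\label{prop:phi}
The limit $\varphi(\nu):=\lim_{\e\to0}\varphi_\e(\nu)$ exists for every $\nu\in\Sone$, and $\varphi$ is even and continuous.
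\end{proposition}

\begin{theorem}[\cite{BCKO}]\label{thm:main}
As $\e\to0$, the functionals $F_\e\colon L^1(\Omega)\to[0,+\infty]$ $\Gamma$-converge in the strong topology of $L^1(\Omega)$ to
\[
F(\chi):=\begin{cases}\displaystyle\int_{J_\chi}\varphi(\nu_\chi)\dd\HH&\text{if }\chi\in BV(\Omega;\{-1,1\}),\\[1ex]+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

The theorem is the combination of Propositions~\ref{prop:lower} and~\ref{prop:upper}. Proposition~\ref{prop:phi} is derived in Section~\ref{sec:upper} from Proposition~\ref{prop:key} and Lemma~\ref{lem:tiling}, neither of which involves the limit $\varphi$.

\section{Compactness}

\begin{proposition}\label{prop:compact}
If $u_\e\in\SF_\e$ and $\sup_\e F_\e(u_\e)<+\infty$, then a subsequence of $\chi(u_\e)$ converges in $L^1(\Omega)$ to some $\chi\in BV(\Omega;\{-1,1\})$.
\end{proposition}

The following lemma bounds the total variation of the chirality by the energy.

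\begin{lemma}\label{lem:neighbors}
If $T$ and $T'$ share a side, then $|\chi(u,T)-\chi(u,T')|\le8m$, where $m:=\max\{W(u,T),W(u,T')\}$.
\end{lemma}

\begin{proof}
This is trivial if $m\ge1/4$, so let $m<1/4$. Let $a,b$ be the spins on the common side and $c,c'$ the other two, which sit on the same sublattice. Then
\[
|\chi(u,T)-\chi(u,T')|=\tfrac{2}{3\sqrt3}|(b-a)\times(c-c')|\le|c-c'|\le|a+b+c|+|a+b+c'|<1 .
\]
By Lemma~\ref{lem:triangle}(i) both chiralities have modulus in $[1-m,1]\subset(\frac34,1]$. Hence they have the same sign, and they differ by at most $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let $\Omega'\subset\subset\Omega$ be open and $\e<\dist(\Omega',\partial\Omega)$, so that all triangles meeting $\Omega'$ lie in $\Omega$. Summing Lemma~\ref{lem:neighbors} over sides and Lemma~\ref{lem:triangle}(i) over triangles, we find
\[
|D\chi(u_\e)|(\Omega')\le24F_\e(u_\e),\qquad\int_{\Omega'}\big(1-|\chi(u_\e)|\big)\dd x\le\e F_\e(u_\e).
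\]
By compactness in $BV$ a subsequence converges in $L^1_{\rm loc}(\Omega)$, and thus in $L^1(\Omega)$ because $|\chi(u_\e)|\le1$. The limit $\chi$ satisfies $|\chi|=1$ a.e.\ and $|D\chi|(\Omega)\le24\sup_\e F_\e(u_\e)$.
\end{proof}

\section{Lower bound}

\begin{proposition}\label{prop:lower}
If $\chi_\e\to\chi$ in $L^1(\Omega)$, then $\liminf_{\e\to0}F_\e(\chi_\e)\ge F(\chi)$.
\end{proposition}

We obtain this by blow-up from the next estimate, which is the core of the paper.

\begin{proposition}\label{prop:key}
For all $\e>0$, $\nu\in\Sone$, and $u\in\SF_\e$,
\[
\varphi_\e(\nu)\le F_\e(u,Q^\nu)+C\big(\e+\|\chi(u)-\chi_\nu\|_{L^1(Q^\nu)}\big)^{1/6}.
\]
\end{proposition}

\begin{proof}
Define the real number $N>0$ by
\[
N^{-6}=\e+\|\chi(u)-\chi_\nu\|_{L^1(Q^\nu)} .
\]
In view of \eqref{eq:bounded} we may assume that $N\ge3$. We construct a competitor $\tilde u$ for \eqref{def:cell} with $F_\e(\tilde u,Q^\nu)\le F_\e(u,Q^\nu)+C/N$. Throughout, $w:=w^\nu_\e$ and all triangles are taken from $\T_\e(Q^\nu)$.

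\step{1}{Choosing the lifting}
Let $v:=u/w$. If $T$ does not meet $L^\nu$, Lemma~\ref{lem:triangle}(ii) gives $(\osc_Tv)^2\le8|\chi(u)-\chi_\nu|$ in the interior of $T$. On the other triangles, of which there are at most $6/\e$, we have $\osc_Tv\le2$. Therefore $\e^2\sum_T(\osc_Tv)^2\le CN^{-6}$. There are at most $3/\e^2$ triangles in total, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:oscv}
\e^2\sum_T\osc_Tv\le CN^{-3}.
\end{equation}

For $\alpha\in[-2\pi,0]$, let $\theta_\alpha\colon\LL_\e\to[\alpha,\alpha+2\pi)$ be given by $v=\exp(\iota\theta_\alpha)$. Fix $x,y\in\LL_\e$ and a shortest closed arc joining $v(x)$ and $v(y)$. Its length $\ell$ is at most $\frac\pi2|v(x)-v(y)|$. If $\exp(\iota\alpha)$ is not on this arc, then $|\theta_\alpha(x)-\theta_\alpha(y)|=\ell$. The remaining values of $\alpha$ form a set of measure $\ell$, and for them $|\theta_\alpha(x)-\theta_\alpha(y)|\le2\pi$. Hence
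\[
\frac1{2\pi}\int_{-2\pi}^0|\theta_\alpha(x)-\theta_\alpha(y)|\dd\alpha\le2\ell\le\pi|v(x)-v(y)| .
\]
Summing over the three sides of $T$, we see that the mean of $\osc_T\theta_\alpha$ with respect to $\alpha$ is at most $3\pi\osc_Tv$. By \eqref{eq:oscv} there is an $\alpha$ for which $\theta:=\theta_\alpha$ satisfies
\begin{equation}\label{eq:lifting}
u=w\exp(\iota\theta),\qquad|\theta|\le2\pi,\qquad\e^2\sum_T\osc_T\theta\le CN^{-3}.
\end{equation}

\step{2}{Choosing the frame}
Let $d(x):=\dist(x,\R^2\setminus Q^\nu)$ and $K:=\lfloor1/(N^2\e)\rfloor$. Since $\e\le N^{-6}$, we have $K\ge1/(2N^2\e)$. For $k=1,\dots,K$ let $\mathcal A_k$ be the family of triangles that meet the frame $\{kN\e\le d\le(k+1)N\e\}$. The function $d$ varies by at most $\e$ on a triangle, so each triangle belongs to at most two of these families. By \eqref{eq:lifting} we can fix $k$ such that
\begin{equation}\label{eq:frame}
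\e\sum_{T\in\mathcal A_k}\osc_T\theta\le\frac{2}{K\e}\,CN^{-3}\le\frac CN .
\end{equation}
The triangles of $\mathcal A_k$ lie in a frame of area at most $4(N+2)\e$, and $k+1\le 2K$. Thus
\begin{equation}\label{eq:size}
\#\mathcal A_k\le CN/\e,\qquad(k+1)N\e\le2/N .
\end{equation}

\step{3}{Cutting off the lifting}
Set
\[
\eta:=\min\Big\{1,\max\Big\{0,\frac{d}{N\e}-k\Big\}\Big\},\qquad\tilde u:=w\exp(\iota\eta\theta).
\]
On $\partial^\pm_\e Q^\nu$ we have $d\le3\e\le kN\e$, so $\tilde u=w$ there and $\tilde u$ is admissible in \eqref{def:cell}. To estimate its energy we sort the triangles into three classes.

(a) On the triangles contained in $\{d>(k+1)N\e\}$ we have $\tilde u=u$. They contribute at most $F_\e(u,Q^\nu)$.

(b) Consider next the triangles that meet $L^\nu$ and are not in class (a). By \eqref{eq:size} they lie in $\{d\le3/N\}$, and hence in the set
\[
\big\{x\colon|\langle x,\nu\rangle|\le\e,\ \tfrac12-\tfrac4N\le|\langle x,\nu^\perp\rangle|\le\tfrac12\big\},
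\]
whose area is at most $16\e/N$. By \eqref{eq:count} and $W\le9$ they contribute at most $C/N$.

(c) On each remaining triangle $T$, the field $w$ agrees with $u^\pos_\e$ or with $u^\ngt_\e$. If $T\notin\mathcal A_k$, then $\eta=0$ on $T$ and $W(\tilde u,T)=0$. If $T\in\mathcal A_k$, we use $\osc_T(\eta\theta)\le\osc_T\theta+2\pi/N$ and $\osc_T\theta\le2\pi$ in Lemma~\ref{lem:triangle}(iii) to get
\[
W(\tilde u,T)\le C\big(\osc_T\theta+N^{-2}\big).
\]
By \eqref{eq:frame} and \eqref{eq:size} this class contributes at most $C/N+C\e N^{-2}\#\mathcal A_k\le C/N$.

Adding the three contributions completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
After passing to a subsequence, we may assume that $F_\e(\chi_\e)$ is bounded and converges to the lower limit. Choose $u_\e\in\SF_\e$ with $\chi(u_\e)=\chi_\e$ in $\Omega$ and $F_\e(u_\e)\le F_\e(\chi_\e)+\e$. By Proposition~\ref{prop:compact}, $\chi\in BV(\Omega;\{-1,1\})$. Let $\mu_\e$ be the measure that puts the mass $\e W(u_\e,T)$ at the barycenter of each $T\in\T_\e(\Omega)$. Along a further subsequence, $\mu_\e$ converges weakly* in $\Omega$ to a finite measure $\mu$. With $\lambda$ as in \ref{A} and $g$ as in \ref{B},
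\[
\lim_{\e\to0}F_\e(\chi_\e)=\lim_{\e\to0}\mu_\e(\Omega)\ge\mu(\Omega)\ge\int_{J_\chi}g\dd\HH .
\]
It remains to show that $g(x_0)\ge\varphi(\nu)$, where $\nu:=\nu_\chi(x_0)$, at every point $x_0$ at which \ref{A} and \ref{B} hold. Let $Q_\rho$ be the closure of $Q^\nu_\rho(x_0)$. Since $Q_\rho\subset B_\rho(x_0)\subset Q_{2\rho}$, facts \ref{A} and \ref{B} yield $\mu(Q_\rho)/\rho\to g(x_0)$ as $\rho\to0$.

Fix $\rho$ with $Q_\rho\subset\Omega$. Pick $x_\e\in\LL^1_\e$ with $|x_\e-x_0|\le\e$ and set $\rho_\e:=\rho-2\e$, so that $Q^\nu_{\rho_\e}(x_\e)\subset Q_\rho$. Proposition~\ref{prop:key}, applied to $u_\e(x_\e+\rho_\e\,\cdot)$, and \eqref{eq:scaling} give
\[
\varphi_{\e/\rho_\e}(\nu)\le\frac{\mu_\e(Q_\rho)}{\rho_\e}+C\Big(\frac{\e}{\rho_\e}+\frac1{\rho_\e^2}\int_{Q_\rho}|\chi_\e(x)-\chi_\nu(x-x_\e)|\dd x\Big)^{1/6}.
\]
As $Q_\rho$ is compact, $\limsup_\e\mu_\e(Q_\rho)\le\mu(Q_\rho)$. Letting $\e\to0$ we obtain
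\[
\varphi(\nu)\le\frac{\mu(Q_\rho)}{\rho}+C\|\chi(x_0+\rho\,\cdot)-\chi_\nu\|_{L^1(Q^\nu)}^{1/6},
\]
and the right-hand side tends to $g(x_0)$ as $\rho\to0$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For every $\chi\in L^1(\Omega)$ we have $\Gamma\text{-}\limsup_{\e\to0}F_\e(\chi)\le F(\chi)$.
\end{proposition}

We first treat polygonal interfaces. A \emph{polygon} $P$ is a finite union of compact convex polygons with nonempty interior. We divide $\partial P$ into finitely many segments $\Gamma_j$, called \emph{sides}, any two of which meet at most at a common endpoint. We denote by $\nu_j$ the inner normal on $\Gamma_j$, and we set $\chi_P:=1$ on $P$ and $\chi_P:=-1$ elsewhere.

\begin{lemma}\label{lem:tiling}
Let $P$ be a polygon, $A\subset\R^2$ a bounded open set, and $t\in(0,1]$. There are $u_\e\in\SF_\e$ such that $\chi(u_\e)\to\chi_P$ in $L^1(A)$ and
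\[
\limsup_{\e\to0}F_\e(u_\e,A)\le\sum_j\big(\varphi_t(\nu_j)+Ct\big)\,\HH(\Gamma_j\cap\overline A).
\]
\end{lemma}

\begin{proof}
Let $\rho:=\e/t$. In this proof the constants implied in $O(\e)$ may depend on $P$ and $t$.

\step{1}{Construction}
Cut each side into consecutive segments of length $\rho+2\e\le3\rho$ and a shorter remainder. Discard the remainder, as well as the segments at distance less than $4\rho$ from another side. Everything discarded lies within distance $O(\e)$ of the endpoints of the sides. For a retained segment $I\subset\Gamma_j$ with midpoint $y_I$, choose $x_I\in\LL^1_\e$ with $|x_I-y_I|\le\e$, and let
\[
Q_I:=Q^{\nu_j}_\rho(x_I)\subset Q^{\nu_j}_{\rho+2\e}(y_I).
\]
The larger squares are pairwise disjoint, and in each of them $\chi_P=\chi_{\nu_j}(\cdot-y_I)$.

Let $U_j\in\SF_t$ be a minimizer for $\varphi_t(\nu_j)$. Let $w$ equal $u^\pos_\e$ on $P$ and $u^\ngt_\e$ outside $P$. Define $u_\e(x):=U_j((x-x_I)/\rho)$ at the lattice points of $Q_I$, for each retained $I\subset\Gamma_j$, and $u_\e:=w$ at all other lattice points. By \eqref{eq:scaling},
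\[
F_\e(u_\e,Q_I)=\rho\,\varphi_t(\nu_j).
\]
Moreover, $\chi(u_\e)=\chi_P$ outside an $O(\e)$-neighborhood of $\partial P$, so $\chi(u_\e)\to\chi_P$ in $L^1(A)$.

\step{2}{Energy estimate}
Let $T$ be a triangle contained in none of the squares $Q_I$. Suppose first that $\dist(T,\partial P)>4\e$. If a vertex $x$ of $T$ lies in some $Q_I$, with $I\subset\Gamma_j$, then $\dist(x,\partial Q_I)\le\e$ and $|\langle x-y_I,\nu_j\rangle|>4\e$. So $\langle x-x_I,\nu_j\rangle$ has the same sign as $\langle x-y_I,\nu_j\rangle$ and modulus larger than $3\e$, and the boundary condition on $U_j$ gives $u_\e(x)=w(x)$. Thus $u_\e=w$ at all vertices of $T$, and $W(u_\e,T)=0$.

Suppose now that $\dist(T,p)\le4\e$ for some $p\in\partial P$. If $p$ belonged to a retained segment $I$ and were more than $7\e$ away from its endpoints, we would have $T\subset\overline{B_{6\e}(p+x_I-y_I)}\subset Q_I$. Hence $T$ is within distance $11\e$ of an endpoint of a retained segment, or within distance $O(\e)$ of an endpoint of a side. By \eqref{eq:count}, these triangles contribute at most $C\e=Ct\rho$ for each retained segment, plus $O(\e)$ in total.

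Only the segments with $\dist(I,A)\le11\rho$ matter for the energy in $A$. They are contained in $A_\e:=\{x\colon\dist(x,A)\le14\rho\}$, and $\Gamma_j$ contains at most $\HH(\Gamma_j\cap A_\e)/\rho$ of them. Therefore
\[
F_\e(u_\e,A)\le\sum_j\big(\varphi_t(\nu_j)+Ct\big)\,\HH(\Gamma_j\cap A_\e)+O(\e).
\]
The claim follows because $A_\e$ decreases to $\overline A$ as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
Let $\nu,\nu'\in\Sone$ with $|\nu-\nu'|\le1$. Apply Lemma~\ref{lem:tiling} with $A=Q^\nu$ and with $P$ the closure of $Q^{\nu'}_4(2\nu')$. Then $\chi_P=\chi_{\nu'}$ near $\overline A$, and $\HH(\partial P\cap\overline A)\le1/\langle\nu,\nu'\rangle$. Inserting the resulting fields $u_\e$ in Proposition~\ref{prop:key}, and using $\|\chi_{\nu'}-\chi_\nu\|_{L^1(Q^\nu)}\le C|\nu-\nu'|$, we get
\[
\limsup_{\e\to0}\varphi_\e(\nu)\le\frac{\varphi_t(\nu')+Ct}{\langle\nu,\nu'\rangle}+C|\nu-\nu'|^{1/6}\qquad\text{for all }t\in(0,1].
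\]
For $\nu'=\nu$, taking the lower limit as $t\to0$ shows that $\varphi(\nu)$ exists. For general $\nu'$, letting $t\to0$ and recalling \eqref{eq:bounded} gives $\varphi(\nu)\le\varphi(\nu')+C|\nu-\nu'|^{1/6}$. Since the roles of $\nu$ and $\nu'$ can be exchanged, $\varphi$ is continuous. Finally, complex conjugation preserves the energy and swaps $u^\pos_\e$ and $u^\ngt_\e$, so $\varphi_\e(-\nu)=\varphi_\e(\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $F''$ for the $\Gamma$-upper limit, and let $\chi\in BV(\Omega;\{-1,1\})$, the other case being trivial. For every polygon $P$, Lemma~\ref{lem:tiling} with $A=\Omega$ and $t\to0$ gives
\begin{equation}\label{eq:polygon}
F''(\chi_P)\le F(\chi_P)+54\,\HH(\partial P\cap\partial\Omega).
\end{equation}

We recall the standard approximation by polygons. Let $f$ be an extension of $(1+\chi)/2$ as in \ref{D}. Mollification followed by interpolation on fine triangulations yields continuous, compactly supported, piecewise affine functions $f_n\to f$ in $L^1(\R^2)$ with $|Df_n|(\R^2)\to|Df|(\R^2)$. Consequently,
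\[
\limsup_n|Df_n|(\overline\Omega)\le|Df|(\overline\Omega)=\HH(J_\chi).
\]
For all but countably many $s\in(0,1)$, the sets $P_n:=\{f_n\ge s\}$ are polygons and $\chi_{P_n}\to\chi$ in $L^1(\Omega)$. By the coarea formula and Fatou's lemma, we can choose such an $s$ and a subsequence with $\limsup_n\HH(\partial P_n\cap\overline\Omega)\le\HH(J_\chi)$. Lower semicontinuity of the perimeter in $\Omega$ then forces
\[
\HH(\partial P_n\cap\Omega)\to\HH(J_\chi),\qquad\HH(\partial P_n\cap\partial\Omega)\to0 .
\]

By \ref{C} and the continuity of $\varphi$ we have $F(\chi_{P_n})\to F(\chi)$. Since $F''$ is lower semicontinuous in $L^1(\Omega)$ \cite[Proposition~6.8]{DM}, estimate \eqref{eq:polygon} gives
\[
F''(\chi)\le\liminf_nF''(\chi_{P_n})\le F(\chi).\qedhere
\]
\end{proof}

\end{document}
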